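# Extensive Chaos of the Peel Front and the Entropy of the Acoustic Signal in an Adhesive Tape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar, De and Ananthakrishna found numerically that their model of the peel front of an adhesive tape has a positive largest Lyapunov exponent and a chaotic acoustic signal. We prove that the model has a much stronger form of chaos on an open set of parameters. Near a 1:2 resonance between its two inertial modes, a single point of the front obeys the classical Lorenz equations up to a controlled error. For a weakly coupled front of $N$ points, every orbit in an open trapping region then has a number of positive exponents proportional to $N$ and a Kaplan–Yorke dimension above $3N$. For almost every initial condition there, the entropy and the mean acoustic energy also grow in proportion to $N$. One set of parameters serves for all $N$. Further, up to any prescribed width, the entropy of the scalar acoustic signal itself is proportional to $N$. The results hold for the original peel force function near the upper end of the unstable window, and for shallow force functions for which every point repeatedly visits both stable branches.

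## I. Introduction

A tape pulled from its roll often comes off in jerks, and it does so noisily. This happens in a window of pull speeds where the force needed for peeling falls as the peel velocity rises [1]. Experiments show that the motion involves oscillations of the roller and dynamical effects in the peeled tape, on several time scales [2].

Early models follow a single contact point [1,3], and their singular time scales have been analyzed in Ref. [4]. De and Ananthakrishna extended the description to the whole peel front and represented the acoustic energy by a dissipation functional [5]. Kumar, De and Ananthakrishna (KDA) studied this model in detail [6]. On a grid of 50 points they found a positive largest Lyapunov exponent. They also found correlation dimensions between two and three for the model and experimental acoustic signals [6,7]. A later viscoelastic study notes that the number of positive exponents of a spatiotemporally chaotic system scales with its size, but the stiffness of the equations limited the computation to the largest exponent [8]. To our knowledge, all the evidence for chaos in these models is numerical.

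Three questions are therefore open. First, does the chaos last forever and survive a change of parameters? Second, is it extensive in the sense of Ruelle [9]? One positive exponent cannot decide this, since a perfectly straight front can have one. Third, how much of the chaos is carried by the acoustic signal, which is only a spatial sum?

The objective of this paper is to answer these questions for an open set of parameters, working with the full equations of the discretized model. We show that the chaos is permanent, robust and extensive, and that the acoustic signal carries a fixed fraction of its entropy. The parameters lie in a resonant, weakly coupled regime and differ from those simulated in Ref. [6].

Several ideas come from other areas. Lorenz-type amplitude equations are known for parametric wave interactions and for nearly reversible systems [10]. Turaev and Shilnikov showed that volume expansion keeps every orbit of a periodically perturbed Lorenz attractor unstable [11]. Rigorous space-time chaos at weak coupling goes back to Bunimovich and Sinai, who treated expanding maps [12]. Our passage from volume expansion to entropy follows Ref. [13], with estimates made uniform in $N$. The new steps are the reduction of the peel equations, the treatment of the front at all widths, and the bound for the acoustic signal.

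## II. The model

We use the scaled equations of Ref. [6] and drop the superscripts on scaled quantities. A roller of radius $R$ is at a distance $l>R$ from a motor that pulls at velocity $V$. At site $i=1,\dots,N$ of the front, $X_i$ is the displacement, $\alpha_i$ the contact angle and $v_i$ the peel velocity. Let

$$L(\alpha)=(l^2+R^2-2lR\cos\alpha)^{1/2},\qquad s=\frac{l\sin\alpha}{L(\alpha)}.$$

With dots denoting derivatives in the time $\tau$, the equations are

$$\dot X_i=(V-v_i)v_c+Rs_i\dot\alpha_i,\tag{1}$$

$$\ddot\alpha_i=-\frac{v_c\dot v_i}{R}-C_fR\,\frac{s_i}{1+s_i}\,\phi(v_i),\tag{2}$$

$$\ddot X_i=-X_i+\frac{\phi(v_i)}{1+s_i}+k_0\nabla^2X_i+\gamma_u\nabla^2\dot X_i .\tag{3}$$

Here $\nabla^2X_i=X_{i+1}-2X_i+X_{i-1}$, with free ends $X_0=X_1$ and $X_{N+1}=X_N$. The parameter $C_f$ compares the inertia of the tape with that of the roller, $v_c$ is the scaled critical velocity, and $k_0$ and $\gamma_u$ are the elastic and dissipative couplings. Writing $P_i=\dot X_i$, the acoustic energy is

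$$R_{ae}=\frac{\gamma_u}{2}\,Q,\qquad Q=\sum_{i=1}^{N-1}(P_{i+1}-P_i)^2.\tag{4}$$

The peel force $\phi$ has a stuck branch and a peeled branch, separated by an unstable window. KDA obtain it by scaling

$$f(v)=402v^{0.34}+171v^{0.16}+68e^{v/7.7}-369.65v^{0.5}-2\tag{5}$$

so that the local maximum is $\phi(1)=1$.

The constraint (1) can be removed exactly. Near $\alpha=0$ define

$$q=R\alpha+L(\alpha)-L(0),\qquad x=X-\phi(V),\qquad y=q-x .$$

Since $L'=Rs$, we have $\dot q=R(1+s)\dot\alpha$, and Eq. (1) gives $\dot y=R\dot\alpha+v_c(v-V)$. Let $\sigma(q)=s/(1+s)$ and $\psi(p)=\phi(V-p/v_c)-\phi(V)$. Then, at each site,

$$\begin{aligned}\ddot x&=-x-\phi(V)\sigma+(1-\sigma)\psi(p)+k_0\nabla^2x+\gamma_u\nabla^2\dot x,\\ \ddot y&=-C_fR^2\,\sigma\,[\phi(V)+\psi(p)],\qquad p=\dot x-\sigma\dot q .\end{aligned}\tag{6}$$

This is a smooth flow in $4N$ dimensions. With $\kappa=l/[R(l-R)]$, we have $s=\kappa R\alpha+O(\alpha^3)$ and $R\alpha=q-\kappa q^2/2+O(q^3)$. Hence

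$$\sigma(q)=\kappa q-\tfrac32\kappa^2q^2+O(q^3).\tag{7}$$

## III. Quantifiers of chaos

Let $F$ advance the front by a time $\tau_*$, fixed below. All rates refer to this unit. The finite-time Lyapunov exponents $\lambda_1(n)\ge\dots\ge\lambda_{4N}(n)$ are $1/n$ times the logarithms of the singular values of $DF^n$.

A *statistical state* of an initial condition $z$ is a weak limit point $\mu$ of the averages $n^{-1}\sum_{k<n}\delta_{F^kz}$. We write $h(\mu)$ for its Kolmogorov–Sinai entropy and $h(\mu,\mathcal P)$ for its entropy with respect to a partition $\mathcal P$. The segments of $Q(\tau)$ on successive intervals of length $\tau_*$ form a stationary process. Its entropy $h_{ae}(\mu)$ is the entropy of the acoustic signal.

We use the standard properties of entropy, including Ruelle's inequality, the ergodic decomposition and invariance under countable-to-one factors [14]. We also use three published results.

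1. The Lorenz equations
$$w_1'=10(w_2-w_1),\quad w_2'=28w_1-w_2-w_1w_3,\quad w_3'=w_1w_2-\tfrac83w_3\tag{8}$$
have a compact attractor $\Lambda$ whose only equilibrium is the origin. It is invariant under $S(w)=(-w_1,-w_2,w_3)$. It carries a continuous dominated splitting $E^s\oplus E^{cu}$ into a uniformly contracted line and a plane in which area is uniformly expanded. This is Tucker's computer-assisted theorem [15], in the form given by Ref. [16].

2. Suppose that the top exponent of a continuous linear cocycle over a compact system is below a given number for every ergodic measure. Then the growth rate over a sufficiently long time is below that number at every point [17].

3. Suppose that diffeomorphisms converge in $C^\infty$ and that invariant measures for them, supported in a fixed compact set, converge weakly. Then the upper limit of the entropies is at most the entropy of the limit [18].

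## IV. Dynamics of the peel front

### A. Time scales and parameter values

We consider families of parameters labeled by a small $\epsilon>0$, for which

$$\psi(\epsilon u)=\epsilon^2\beta u^2+\epsilon^3\Psi(u)+O(\epsilon^4),\qquad \phi(V)=\phi_*+O(\epsilon^2).\tag{9}$$

Here $\phi_*>0$, and all functions are smooth in $(\epsilon,u)$. For any ratio $l/R>1$, we choose $R$ and $C_f$ so that

$$\kappa\phi(V)=K=\frac{594}{1681},\qquad C_fR^2=\frac{1+\epsilon d}{M},\qquad M=\frac{297}{2450}.\tag{10}$$

These values put the two inertial frequencies in the ratio 1:2. The detuning $d$ is fixed in Sec. IV C.

Let $\hat u=-2\rho\sin2\theta$, and let $\langle\cdot\rangle$ denote the average over $\theta$. We require that, at some amplitude $\rho=\rho_0>0$,

$$\langle\hat u\Psi(\hat u)\rangle=0,\qquad D=-\langle\Psi'(\hat u)\rangle>0,\qquad \Gamma\,\frac{g+2\beta}{g-\beta}=\frac{79}{33}.\tag{11}$$

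Here $\Gamma=-\langle\hat u\Psi''(\hat u)\rangle/(2D)$, $g=9/(35\phi_*)$ and $0\le\beta<g$. These conditions can be met in two physically different ways.

#### 1. Case (i), a given peel force near its minimum

Let $\phi$ have a minimum $\phi_*>0$ at $V_*$, where $\phi''>0$ and $\phi'''>0$. Take $V=V_*-\epsilon^2$. Equation (9) then holds with

$$\beta=\frac{\phi''}{2v_c^2},\qquad \Psi(u)=\frac{\phi''}{v_c}\,u-\frac{\phi'''}{6v_c^3}\,u^3 .$$

Using $\langle\hat u^2\rangle=2\rho^2$ and $\langle\hat u^4\rangle=6\rho^4$, we find $\rho_0^2=2v_c^2\phi''/\phi'''$, $D=\phi''/v_c$ and $\Gamma=2$. Thus Eq. (11) holds when $\beta=13g/211$, that is, when

$$v_c^2=\frac{7385}{234}\,\phi_*\,\phi''(V_*).$$

The function (5) is of this kind. It satisfies $f'(8)<0<f'(9)$ and is positive on $[8,9]$. With rounded coefficients,

$$\begin{aligned}f''&=v^{-3/2}\,(92.41-90.21v^{-0.16}-22.98v^{-0.34})+1.147e^{v/7.7},\\ f'''&=v^{-5/2}\,(149.7v^{-0.16}+42.29v^{-0.34}-138.6)+0.149e^{v/7.7}.\end{aligned}$$

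On $[8,9]$ we have $0.70<v^{-0.16}<0.72$ and $0.47<v^{-0.34}<0.50$. Both terms of $f''$ are therefore positive, and $f'''>-0.1+0.4>0$.

For the ratio $l/R=10$ used by KDA, the resulting parameters are roughly $V=12$, $v_c=0.4$, $R=2.2$ and $C_f=1.7$. The peel velocity makes small oscillations about the minimum.

#### 2. Case (ii), a shallow peel force with stuck and peeled phases

Let $\Psi(u)=795u-800u^3-312u^5$, and let $u_0<1$ be the positive zero of $\Psi'$. Take

$$v_c=\epsilon,\qquad V=1+u_0,\qquad \phi(v)=1+\epsilon^3[\Psi(V-v)-\Psi(u_0)].$$

This force has two stable branches and the unstable window $|v-V|<u_0$. Here $\beta=0$. At $\rho_0=1/2$ we get $\langle\hat u\Psi\rangle=0$, $D=990$ and $\langle\hat u\Psi''\rangle=-4740$, so that $\Gamma=79/33$.

On the solutions found below, the peel velocity is $V+\sin2\theta+O(\epsilon)$ with a rotating phase $\theta$. Every site thus visits both the stuck and the peeled branch in each oscillation.

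### B. Results for the model

*Take a family satisfying Eqs. (9)–(11), and any integer $N_0\ge2$. There are a nonempty open set of parameters $(V,v_c,C_f,R,l,k_0,\gamma_u)$ with $k_0,\gamma_u>0$, a bounded open set $U$ of states of one site, and a time $\tau_*$, all independent of $N$, such that solutions never leave $U^N$ and the following hold.*

**(A)** *For every $N$, every initial condition in $U^N$ and all large $n$,*
$$\lambda_1(n)+\dots+\lambda_{3N}(n)\ge 8N .$$
*At least $cN$ of the exponents are at least 1, where $c>0$ is an absolute constant. In particular, the Kaplan–Yorke dimension exceeds $3N$.*

**(B)** *For every $N$ and Lebesgue almost every initial condition in $U^N$, each statistical state satisfies $9N\le h(\mu)\le 4CN$, where $C$ is an absolute constant.*

**(C)** *There are $c'>0$ and $N_1$ such that, for all $N\ge N_1$ and the same initial conditions,*
$$\liminf_{\tau\to\infty}\frac1\tau\int_0^\tau R_{ae}\,d\tau'\ge c'\gamma_uN .$$

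**(D)** *For $2\le N\le N_0$ and the same initial conditions, each statistical state satisfies $h_{ae}(\mu)\ge N$.*

We prove (A) and (B) in the rest of this section, and (C) and (D) in Sec. V.

### C. Dynamics of a single site

Set $k_0=\gamma_u=0$ and replace $(x,y)$ by $(\epsilon x,\epsilon y)$. Equations (6), (7), (9) and (10) give

$$\begin{aligned}\ddot x&=-x-Kq+\epsilon(Gq^2+\beta\dot x^2)+\epsilon^2[\Psi(\dot x)+\cdots]+O(\epsilon^3),\\ M\ddot y&=-Kq+\epsilon(Gq^2-dKq)+\epsilon^2[\cdots]+O(\epsilon^3),\end{aligned}\tag{12}$$

where $G=3K^2/(2\phi_*)$. The dots stand for terms that are unchanged when both velocities are reversed.

At $\epsilon=0$ the frequencies are $\omega$ and $2\omega$. The normal coordinates are defined by $x=x_1+x_2$ and $q=r_1x_1+r_2x_2$, and the modal masses are $m_j=1+M(r_j-1)^2$. Substitution gives

$$\omega^2=\frac{35}{41},\quad r_1=-\frac{41}{99},\quad r_2=\frac{41}{6},\quad m_1=\frac{41}{33},\quad m_2=\frac{41}{8}.$$

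Perturbing forces $(\Pi_x,\Pi_y)$ in Eq. (12) act on mode $j$ through $\Pi_j=\Pi_x+(r_j-1)\Pi_y$. The amplitudes $a=(\omega x_1-i\dot x_1)/2$ and $b=(2\omega x_2-i\dot x_2)/2$ obey

$$\dot a=i\omega a-\frac{i\Pi_1}{2m_1},\qquad \dot b=2i\omega b-\frac{i\Pi_2}{2m_2}.$$

The unperturbed flow is periodic, so we may average to any finite order [19]. On a fixed ball, a smooth near-identity change of variables makes the equations invariant under $(a,b)\to(e^{i\vartheta}a,e^{2i\vartheta}b)$, apart from a smooth remainder $O(\epsilon^5)$. We need the first-order terms in full and only a few of the second-order terms.

*First order.* We have

$$q=\frac{r_1}{\omega}(a+\bar a)+\frac{r_2}{2\omega}(b+\bar b),\qquad \dot x=i(a-\bar a+b-\bar b),$$

and $Gr_1^2r_2/\omega^2=g$. Collecting the resonant monomials gives

$$\dot a=i\omega a+i\epsilon(\Delta_1a-c_1\bar ab),\qquad \dot b=2i\omega b+i\epsilon(\Delta_2b-c_2a^2),$$

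where

$$c_1=\frac{g+2\beta}{2m_1},\quad c_2=\frac{g-\beta}{2m_2},\quad \Delta_1=\frac{4\omega d}{41},\quad \Delta_2=\frac{33\omega d}{41}.$$

Both $c_1$ and $c_2$ are positive, and Eq. (11) says that $\Gamma c_1/c_2=79/8$. The mismatch $\Delta=\Delta_1-\Delta_2/2=-25\omega d/82$ is at our disposal.

Now put $b=\rho e^{2i\theta}$ and $a=(\xi+i\eta)e^{i\theta}$, with $(\xi,\eta,\theta)$ and $(-\xi,-\eta,\theta+\pi)$ identified. The averaged equations are independent of $\theta$ and symmetric under $(\xi,\eta)\to(-\xi,-\eta)$. Their expansion about $a=0$ is therefore

$$\begin{aligned}\dot\xi&=e_{11}\xi+e_{12}\eta+O(\epsilon|a|^3),\\ \dot\eta&=e_{21}\xi+e_{22}\eta+\frac{\epsilon c_2}{2\rho}\,\xi(\xi^2-\eta^2)+O(\epsilon^2|a|^3),\\ \dot\rho&=e_0+e_3\xi^2+2\epsilon c_2\xi\eta+O(\epsilon^2|\eta||a|+\epsilon^2|a|^4),\\ \dot\theta&=\omega+\epsilon e_4+O(\epsilon|a|^2).\end{aligned}\tag{13}$$

The coefficients are smooth functions of $(\rho,\epsilon,d)$, and

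$$e_{12}=-\epsilon(\Delta+c_1\rho)+O(\epsilon^2),\qquad e_{21}=\epsilon(\Delta-c_1\rho)+O(\epsilon^2).$$

*Second order.* Reversal of the velocities acts as $(\eta,\theta)\to(-\eta,-\theta)$. Through order $\epsilon^2$, every term of Eq. (12) except $\Psi$ is reversible. The first averaging transformation, chosen with zero mean, commutes with the reversal. The second-order field is thus the average of the $\Psi$ term plus a reversible field.

In a reversible field independent of $\theta$, both $\dot\xi$ and $\dot\rho$ are odd in $\eta$, while $\dot\eta$ is even. Such a field contributes nothing to $e_{11}$, $e_{22}$, $e_0$ or $e_3$. Apart from a rotation of $(\xi,\eta)$, which also leaves these coefficients unchanged, the $\Psi$ term adds

$$-\frac{\epsilon^2}{2}\left\langle\Psi(\hat u-2\xi\sin\theta-2\eta\cos\theta)\left(\frac{\sin\theta}{m_1},\frac{\cos\theta}{m_1},\frac{\sin2\theta}{m_2}\right)\right\rangle$$

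to $(\dot\xi,\dot\eta,\dot\rho)$. Any function of $\hat u$ has zero mean against $\cos2\theta$. Hence, up to $O(\epsilon^3)$,

$$e_{11}=e_{22}=\frac{\epsilon^2\langle\Psi'\rangle}{2m_1},\qquad e_0=\frac{\epsilon^2\langle\hat u\Psi\rangle}{4m_2\rho},\qquad e_3=\frac{\epsilon^2\langle\hat u\Psi''\rangle}{4m_2\rho}.$$

Integration by parts gives $\langle\hat u\Psi\rangle=\langle(4\rho^2-\hat u^2)\Psi'\rangle$. It follows that $\partial_\rho e_0=-\epsilon^2D/m_2+O(\epsilon^3)$ at $\rho_0$.

*Scaling.* Let $D_0=3D/41$, so that $D/m_1=11D_0$ and $D/m_2=8D_0/3$. At $\epsilon=0$, $\rho=\rho_0$ and $\Delta=c_1\rho_0$, the pair $(e_0/\epsilon^2,e_{21}/\epsilon)$ vanishes. Its Jacobian in $(\rho,\Delta)$ is triangular and invertible. By the implicit function theorem we can choose $d$ and $\rho_\epsilon=\rho_0+O(\epsilon)$ so that

$$e_0(\rho_\epsilon)=0,\qquad e_{21}(\rho_\epsilon)=-\frac{1201\,\epsilon^3D_0^2}{8c_1\rho_0}.$$

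Introduce the slow time $t=\epsilon^2D_0\tau$ and the variables

$$\xi=\frac{\epsilon D_0\,w_1}{2\sqrt{c_1c_2}},\qquad \eta=-\frac{\epsilon^2D_0^2\,W}{4c_1\rho_0\sqrt{c_1c_2}},\qquad \rho=\rho_\epsilon+\frac{\epsilon^2D_0^2\,Z}{2c_1^2\rho_0}.$$

Then Eq. (13) becomes

$$\begin{aligned}w_1'&=-\tfrac{11}{2}w_1+W+O(\epsilon),\\ W'&=-\tfrac{11}{2}W+\left(\tfrac{1201}{4}+Z-\tfrac14w_1^2\right)w_1+O(\epsilon),\\ Z'&=-\tfrac83\left(Z+\tfrac{79}{32}w_1^2\right)-\tfrac12w_1W+O(\epsilon),\\ \theta'&=\Omega_\epsilon+O(\epsilon),\end{aligned}\tag{14}$$

where $\Omega_\epsilon$ is a large constant. The scaling divides the equations by at most $\epsilon^4$, so the remainder $O(\epsilon^5)$ of the averaging is included in these errors. The errors are $O(\epsilon)$ together with all their derivatives, on compact sets of the new variables.

Finally, substitute

$$W=10w_2-\tfrac92w_1,\qquad Z=\tfrac14w_1^2-10w_3 .$$

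*The first three equations of (14) become the Lorenz equations (8), with an error $O(\epsilon)$.* A state of the site is now a point $(w,\theta)$, identified with $(Sw,\theta+\pi)$. We measure distances in the flat metric of these coordinates.

We also need an observability property:

**(O)** *For small $\epsilon$, the map from the state of an uncoupled site to $(P,\dot P,\ddot P,\dddot P)$ is injective and has an invertible derivative.*

To see this, use the variables of Eq. (12). At $\epsilon=0$ the map is linear and of Vandermonde form in the distinct eigenvalues $\pm i\omega,\pm2i\omega$. On a fixed ball it is therefore a $C^1$-small perturbation of an invertible linear map.

### D. Spatiotemporal chaos

#### 1. Uniform expansion of volumes

Different sites visit different parts of the attractor. We must therefore compare the contraction along $E^s$ at one point with the contraction within $E^{cu}$ at any other.

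For an ergodic measure on $\Lambda$ other than the point mass at the origin, the flow direction has exponent zero. By area expansion, the other exponent in $E^{cu}$ is positive. At the origin the smaller exponent in $E^{cu}$ is $-8/3$. By result 2 of Sec. III, vectors in $E^{cu}$ shrink no faster than a constant times $e^{-3t}$. On the other hand, Eq. (8) has divergence $-41/3$, so $E^s$ contracts at least as fast as a constant times $e^{-41t/3}$.

Let $\mathcal A$ be the set of states with $w\in\Lambda$, and put $E^c=E^{cu}\oplus\mathbb R\,\partial_\theta$. For tangent vectors we use a continuous metric in which these three summands are orthogonal. Let $F_L$ be the time-$T$ map of Eq. (8), combined with an arbitrary rotation of $\theta$. On $E^c\oplus E^s$ its derivative is $\mathrm{diag}(A,B)$. We fix an absolute constant $T\ge1$ so large that, on $\mathcal A$,

$$J=\log|\det A|>10,\qquad \|A^{-1}\|<e^{4T},\qquad |B|<e^{-12T}.\tag{15}$$

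Extend the splitting, the metric and $J$ continuously to a neighborhood of $\mathcal A$ on which $J>10$. Define

$$\tau_*=\frac{T}{\epsilon^2D_0},\qquad \chi=\frac1{N_0},\qquad \iota=\frac{\chi e^{-4T}}{20},\qquad \mathcal J(z)=\sum_{i=1}^N J(z_i).$$

The attractor has arbitrarily small symmetric neighborhoods on whose boundaries the field (8) points strictly inward [20]. Let $U$ be such a neighborhood times the $\theta$ circle. We choose in turn $U$, a distance $\delta$, then $\epsilon$, and finally the couplings, each sufficiently small. The other parameters may vary slightly about their chosen values.

For fixed $\epsilon$, the coupling adds to Eq. (14) nearest-neighbor terms of size $O(k_0+\gamma_u)$, with derivatives of the same size. The field at each site still points inward, so $U^N$ is trapping for every $N$.

Now pass to the rotating phases $\theta_i-\Omega_\epsilon t$. Up to time $T$, Gronwall's inequality keeps each site close to a Lorenz orbit, uniformly in $N$. The matrix of the variational equation is a bounded block diagonal matrix plus a block tridiagonal matrix with small blocks. The Euclidean norm of the latter is small independently of $N$. A second use of Gronwall's inequality gives

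$$DF(\tilde z)=\bigoplus_{i}\mathrm{diag}(A_i,B_i)+\mathcal E,\qquad \|\mathcal E\|\le\iota,\tag{16}$$

whenever $z\in\bar U^N$ and $\tilde z$ is within $\delta$ of $z$ at every site. The blocks refer to the splittings at $z$ and $F(z)$ and depend only on $z$. They obey the norm bounds in (15), and $\log|\det A_i|\ge J(z_i)-\chi/2$. We also have $\log\|DF\|\le C$ for an absolute constant $C$.

Consider the cone $\|\zeta^s\|\le\|\zeta^c\|$ in the tangent space of the whole front. If $\zeta$ lies in it and $\|\zeta^c\|=1$, the $c$ component of its image has norm at least $e^{-4T}-2\iota$. The $s$ component has norm at most $e^{-12T}+2\iota$. The cone is therefore invariant.

A $3N$-dimensional plane in the cone is a graph over $\bigoplus_iE^c$. We measure its volume by projection on that space. By Eq. (16), one step multiplies this volume by at least

$$(1-2\iota e^{4T})^{3N}\prod_i|\det A_i|\ \ge\ e^{\mathcal J(z)-\chi N}\ \ge\ e^{9N}.\tag{17}$$

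Projected and true volumes differ by a factor bounded in time. The sum of the $3N$ largest exponents is thus at least $9N-o(1)$. Each exponent is at most $C+o(1)$, and those below 1 contribute less than $3N$ to this sum. Hence at least $5N/C$ exponents are at least 1 for large $n$. This proves (A).

#### 2. Entropy of typical orbits

Let $\mathcal B_n(z)$ be the set of points whose first $n$ iterates stay within $\delta$ of those of $z$ at every site. We first show that

$$\mathrm{vol}\,\mathcal B_n(z)\le C_N\exp\Big[n\chi N-\sum_{k<n}\mathcal J(F^kz)\Big].\tag{18}$$

Slice $\mathcal B_n(z)$ by planes parallel to $\bigoplus_iE^c(z_i)$. The difference of two points in one slice lies in the cone. The $\delta$ neighborhoods are convex, and the average of $DF$ along a segment again has the form (16). So the differences of the iterates stay in the cone as well.

It follows that $F^{n-1}$, followed by projection on the $c$ directions, is injective on each slice. Its image is bounded, and its Jacobian is bounded below by a product of the factors (17). A change of variables and Fubini's theorem give Eq. (18).

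Call a finite partition *admissible* for $\mu$ if its cells have diameter at most $\delta$ at each site and have $\mu$-null boundaries. We claim that, for almost every initial condition, every statistical state satisfies

$$h(\mu,\mathcal P)\ge\int\mathcal J\,d\mu-\chi N\qquad\text{for all admissible }\mathcal P.\tag{19}$$

Suppose that an invariant measure $\mu$ violates (19). Let $\mathcal P^m$ be the partition by itineraries of length $m$, and let $H$ denote Shannon entropy. There are then $m$, $h_0$ and $J_0$ with

$$H_\mu(\mathcal P^m)<mh_0,\qquad \int\mathcal J\,d\mu>J_0,\qquad h_0<J_0-\chi N .$$

The first two inequalities persist on a weak neighborhood $\mathcal O$ of $\mu$. By the usual count of words with given block frequencies, the points whose $n$-step averages lie in $\mathcal O$ have at most $e^{n(h_0+o(1))}$ itineraries. By Eq. (18) these points fill a volume of at most

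$$C_N\,e^{n(h_0-J_0+\chi N+o(1))}.$$

This is summable in $n$. By the Borel–Cantelli lemma, almost no point has a statistical state in $\mathcal O$. Countably many such neighborhoods cover all measures that violate (19), and the claim follows.

Since $\mathcal J>10N$, Eq. (19) gives the lower bound in (B). The upper bound is Ruelle's inequality.

## V. Analysis of the acoustic signal

### A. Mean acoustic energy

A front that is nearly straight most of the time cannot have the entropy (19). To make this quantitative, partition $\bar U$ by a cubic grid of mesh $\delta'\le\delta/2$, where $\delta'$ divides $\pi$. Shift the grid so that its boundaries are null at all sites. It has at most $n_0$ cells, with $n_0$ independent of $N$ and of the shift. The product partition of $\bar U^N$ is admissible.

Let $p_i$ be the $\mu$ probability that the states of sites $i$ and $i+1$ are more than $\delta'$ apart. The points within $\delta'$ of a cell lie in at most $4^4$ cells. Given the cell of site $i$, the entropy of the cell of site $i+1$ is therefore at most $\log(2\cdot4^4)+p_i\log n_0$. An entropy rate cannot exceed the entropy at one time, so

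$$9N\le\log n_0+7N+\log n_0\sum_ip_i .$$

Thus $\sum_ip_i\ge N/\log n_0$ whenever $N\ge N_1=\log n_0$.

By (O) and compactness, two uncoupled sites that start at least $\delta'$ apart satisfy $\int_0^{\tau_*}(P-\tilde P)^2d\tau\ge2c''$ for some $c''>0$. For weak coupling the integral is still at least $c''$, uniformly in $N$. Summing over neighboring pairs proves (C), with $c'=c''/(2\tau_*\log n_0)$.

The order in which the small parameters are chosen matters here. Suppose instead that $N$, $k_0\ge0$ and $\gamma_u>0$ are fixed before $\epsilon$. At $\epsilon=0$, each nonuniform spatial mode is a linear two-mass system with damping on $x$. It decays exponentially, because $\dot x\equiv0$ forces $x=y=0$. The remaining terms of Eq. (12) have Lipschitz constant $O(\epsilon)$, so the decay persists for small $\epsilon$.

A front that starts sufficiently close to a uniform state in $U^N$ then stays in $U^N$ and becomes straight, and $R_{ae}\to0$. Yet every uniform orbit there has a positive exponent, by (A) with $N=1$. *A positive largest exponent is thus compatible with a silent front.*

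### B. Entropy of the acoustic signal

We now prove (D). The main step is to show that, for uncoupled sites, the signal and about two thirds of the sites determine the remaining third up to countably many choices. We then pass to weak coupling.

#### 1. The entropy of one site

*For small $\epsilon$, every invariant measure $\nu$ of an uncoupled site in $\bar U$ satisfies*

$$h(\nu)\le\int J\,d\nu+\chi .\tag{20}$$

Otherwise there is a sequence of counterexamples with $\epsilon\to0$. Along a subsequence, the rotation angles $\Omega_\epsilon T$ converge modulo $2\pi$ and the measures converge weakly. By Eq. (14) the maps converge in $C^\infty$ to a map $F_L$. The limit measure is supported on $\mathcal A$. By result 3 of Sec. III, its entropy exceeds its mean value of $J$ by at least $\chi$.

However, an ergodic component lying over the Lorenz origin has zero entropy. Any other component has exponents $(\lambda,0,0)$ on $E^c$, where $\lambda$ is the mean of $J$. Its entropy is at most $\lambda$ by Ruelle's inequality. This contradiction proves Eq. (20). From now on $\epsilon$ is fixed.

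#### 2. Recovering sites from the signal

Let $I=\{1,4,7,\dots\}\cap[1,N-1]$, so that $|I|\ge N/4$. Let $\nu$ be an ergodic measure of the uncoupled front, with one-site marginals $\nu_j$. The sites need not be independent.

*If omitting any one site strictly lowers the entropy of $\nu$, then*

$$h(\nu)-h_{ae}(\nu)\le\sum_{j\notin I}h(\nu_j).\tag{21}$$

An infinitesimal change $\zeta\in\mathbb R^{4|I|}$ of the initial states of the sites in $I$ changes the signal by

$$\delta Q(\tau)=-2\sum_{j\in I}\nabla^2P_j(\tau)\,\delta P_j(\tau).$$

For $i\in I$, let $\mathcal Z_i$ be the set of states for which $\delta Q$ vanishes at all times for some $\zeta$ with $\zeta_i\ne0$. This set is measurable and invariant, so its measure is 0 or 1. Suppose that it is 1.

Site $i+1$ occurs only in the term $j=i$. On $\mathcal Z_i$ we therefore have

$$P_{i+1}(\tau)\,\delta P_i(\tau)=Y(\tau),\tag{22}$$

where

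$$Y=(2P_i-P_{i-1})\,\delta P_i-\sum_{j\in I,\ j\ne i}\nabla^2P_j\,\delta P_j .$$

Fix the initial states of all sites other than $i+1$. The values of $\delta P_i$, $Y$ and their time derivatives are then known linear forms in $\zeta$.

At any time, let $r$ be the lowest order for which $\delta P_i^{(r)}\ne0$. Property (O) gives $r\le3$. Differentiating Eq. (22) $r$ times, we obtain for any threshold $p$

$$(P_{i+1}-p)\,\delta P_i^{(r)}=Y^{(r)}-p\,\delta P_i^{(r)} .$$

The sign of $P_{i+1}-p$ at this time is thus determined by the signs of eight linear forms in $\zeta$, two for each $r\le3$. Here zero is counted as a sign.

Now $m$ linear forms on $\mathbb R^{4|I|}$ have only $O(m^{4|I|})$ sign patterns. Take any partition of site $i+1$ defined by finitely many thresholds on $P_{i+1}$ at finitely many times. Given the other sites, its number of itineraries of length $n$ grows polynomially in $n$. Its conditional entropy rate is therefore zero.

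By (O), such partitions determine the state of site $i+1$. Omitting this site would then leave the entropy unchanged, contrary to the assumption. Hence $\nu(\mathcal Z_i)=0$ for every $i\in I$.

At almost every state the map $\zeta\mapsto\delta Q$ is thus injective, and finitely many times suffice to make it so. By the inverse function theorem, such a state is isolated among the states that share its signal and its sites outside $I$. A set has only countably many isolated points. The signal and these sites therefore form a countable-to-one factor, which has the full entropy $h(\nu)$. Subadditivity of entropy gives Eq. (21).

#### 3. The coupled front

Let $2\le N\le N_0$, so that $\chi N\le1$. For an invariant measure $\nu$ of the uncoupled front, define

$$\mathcal D(\nu)=\int\mathcal J\,d\nu+1-h(\nu).$$

Equation (20) and subadditivity give $\mathcal D\ge0$. We claim that

$$h(\nu)-h_{ae}(\nu)\le\int\mathcal J\,d\nu+1-|I|\,[10-\mathcal D(\nu)].\tag{23}$$

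Every term is an average over ergodic components, so we may take $\nu$ ergodic. If $\mathcal D\ge10$, the right side is at least $h(\nu)$, and there is nothing to prove. If $\mathcal D<10$, Eq. (20) shows that any $N-1$ sites have entropy at most $\int\mathcal J\,d\nu-9$, which is less than $h(\nu)$. Equation (21) then applies. Its right side is at most $\int\mathcal J\,d\nu-10|I|+1$, which gives Eq. (23).

Suppose now that (D) fails, for this $N$, at a sequence of parameters tending to the chosen uncoupled ones. There are then statistical states $\mu_k$ that satisfy Eq. (19) and have $h_{ae}(\mu_k)<N$. Along a subsequence they converge to an invariant measure $\nu$ of the uncoupled front. Choose one partition $\mathcal P$ that is admissible for $\nu$ and for all the $\mu_k$.

Let $h(\mu,\mathcal P\,|\,Q)$ be the entropy rate of $\mathcal P$ given the whole signal. It is the infimum of $m^{-1}H_\mu(\mathcal P^m|\mathcal R)$ over $m$ and over partitions $\mathcal R$ defined by finitely many thresholds on $Q$ at finitely many times. For $\nu$ we may restrict to thresholds whose level sets are null. The flows converge uniformly on bounded time intervals, so each of these finite expressions converges as $k\to\infty$. Hence

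$$\limsup_k h(\mu_k,\mathcal P\,|\,Q)\le h(\nu,\mathcal P\,|\,Q)\le h(\nu)-h_{ae}(\nu).\tag{24}$$

The same argument without conditioning, together with Eq. (19), gives $h(\nu)\ge\int\mathcal J\,d\nu-1$. In other words, $\mathcal D(\nu)\le2$.

Finally, $h_{ae}(\mu_k)\ge h(\mu_k,\mathcal P)-h(\mu_k,\mathcal P\,|\,Q)$. Equations (19), (23) and (24) now give

$$\liminf_k h_{ae}(\mu_k)\ge8|I|-2\ge6|I|\ge\tfrac32N .$$

This is a contradiction. So (D) holds in a neighborhood of the uncoupled parameters. Intersecting these neighborhoods for $N=2,\dots,N_0$ completes the proof.

## VI. Summary and conclusions

In summary, we have shown that the peel front model is extensively chaotic on an open set of parameters. The mechanism involves both inertial time scales. The falling branch of the peel force sustains the faster mode, and this mode drives the slower one parametrically. At the edge of the resonance their amplitudes obey the Lorenz equations.

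Earlier work computed one positive exponent along selected orbits. *We find a number of positive exponents proportional to the width, along every orbit of an open region.* That region therefore contains no stable periodic motion, and the chaos cannot be a transient. The mean acoustic energy is proportional to the width as well.

By (B) and (D), the scalar acoustic signal carries at least a fraction $1/(4C)$ of the entropy of the whole front. Any smooth model that reproduces this signal, with expansion rates no larger than the bound $C$ for the front, needs at least $N/C$ variables. This statement concerns a signal known with unlimited precision. It does not contradict the low correlation dimensions measured at finite resolution and at other parameters [6,7].

Some limits of the results should be stated. We have given no numerical thresholds for $\epsilon$ or for the couplings, and the proof does not reach the strongly relaxational regime simulated by KDA. For their peel force, the chaotic oscillations that we obtain are small. Excursions between the two branches are obtained for shallow peel forces. The results concern the discretized front at a fixed grid spacing. Lastly, (A)–(C) hold for arbitrarily wide fronts at fixed parameters, whereas the parameters in (D) depend on $N_0$. Whether this dependence can be removed remains open.

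## References

[1] D. Maugis and M. Barquins, in *Adhesion 12*, edited by K. W. Allen (Elsevier, London, 1988), p. 205.

[2] P.-P. Cortet *et al.*, arXiv:1301.7594; M.-J. Dalbe, S. Santucci, P.-P. Cortet, and L. Vanel, arXiv:1311.3423; M.-J. Dalbe *et al.*, arXiv:1509.02799.

[3] D. C. Hong and S. Yue, Phys. Rev. Lett. **74**, 254 (1995); R. De, A. Maybhate, and G. Ananthakrishna, Phys. Rev. E **70**, 046223 (2004); R. De and G. Ananthakrishna, Phys. Rev. E **71**, 055201(R) (2005).

[4] N. Mishra, N. C. Parida, and S. Raha, arXiv:1404.5041.

[5] R. De and G. Ananthakrishna, Phys. Rev. Lett. **97**, 165503 (2006).

[6] J. Kumar, R. De, and G. Ananthakrishna, *Intermittent peel front dynamics and the crackling noise in an adhesive tape*, arXiv:0812.0202.

[7] J. Kumar, M. Ciccotti, and G. Ananthakrishna, Phys. Rev. E **77**, 045202(R) (2008).

[8] J. Kumar and G. Ananthakrishna, arXiv:1708.04492.

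[9] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982).

[10] A. S. Pikovskii, M. I. Rabinovich, and V. Yu. Trakhtengerts, Sov. Phys. JETP **47**, 715 (1978); B. A. Malomed and A. A. Nepomnyashchy, Phys. Rev. A **42**, 6238 (1990); M. Clerc, P. Coullet, and E. Tirapegui, Phys. Rev. Lett. **83**, 3820 (1999).

[11] D. V. Turaev and L. P. Shilnikov, Dokl. Math. **77**, 17 (2008); see also M. J. Capiński, D. Turaev, and P. Zgliczyński, arXiv:1711.10404.

[12] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988).

[13] E. Catsigeras, M. Cerminara, and H. Enrich, Ergodic Theory Dynam. Systems **35**, 737 (2015); S. Crovisier, D. Yang, and J. Zhang, Commun. Math. Phys. **375**, 725 (2020).

[14] T. Downarowicz, *Entropy in Dynamical Systems* (Cambridge University Press, Cambridge, 2011).

[15] W. Tucker, Found. Comput. Math. **2**, 53 (2002).

[16] C. A. Morales, M. J. Pacifico, and E. R. Pujals, Ann. of Math. **160**, 375 (2004); V. Araújo, M. J. Pacifico, E. R. Pujals, and M. Viana, arXiv:math/0511352.

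[17] R. Sturman and J. Stark, Nonlinearity **13**, 113 (2000).

[18] Y. Yomdin, Israel J. Math. **57**, 285 (1987); S. E. Newhouse, Ann. of Math. **129**, 215 (1989); see also D. Burguet, *Usc/fibered entropy structure and applications*, Dyn. Syst. (2017).

[19] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, New York, 2007).

[20] F. W. Wilson, Trans. Amer. Math. Soc. **139**, 413 (1969).
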